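# A short proof of uniform hyperbolicity for asymmetric lemon billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan and Hasselblatt proved that a return map of the asymmetric lemon billiard is uniformly hyperbolic when the opening angle $\zeta<\arctan\frac13$ is "feasible" and the ratio $R/r$ of the radii exceeds a threshold that depends on $\zeta$ and is larger than $300\,000$. We give a short, self-contained proof. It applies to every $\zeta\le\frac13$ and every $R\ge 10r$, and it gives explicit constants.

## 1. Setting and result

Let $0<\zeta<\pi/2$ and $R>r$. Define $\omega\in(0,\pi/2)$ and $b$ by
$$R\sin\omega=r\sin\zeta,\qquad b=R\cos\omega-r\cos\zeta .$$
The *asymmetric lemon table* is the intersection of the disc of radius $r$ about $(0,0)$ and the disc of radius $R$ about $(0,b)$. Its boundary consists of the arcs
$$\Gamma_r=\{r(\sin\phi,-\cos\phi):\zeta\le\phi\le2\pi-\zeta\},\qquad 
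\Gamma_R=\{(0,b)+R(\sin\Phi,-\cos\Phi):|\Phi|\le\omega\}.$$
We call the unused arc $|\phi|<\zeta$ of the small circle the *gap*.

A collision with $\Gamma_r$ has coordinates $(\phi,\theta)$, where $\theta\in(0,\pi)$ is the angle from the counterclockwise tangent to the outgoing velocity. It is *nonsingular* if its orbit avoids the corners. A *run* is a maximal sequence of consecutive collisions with one arc.

The section $\hat M$ consists of the next-to-last collisions of the runs on $\Gamma_r$, together with the sole collisions of those runs on $\Gamma_r$ that have length one. Let $\hat F$ be the first-return map to $\hat M$. We write tangent vectors as $v=(\dot\phi,\dot\theta)$, with Euclidean norm $\|v\|$, and consider the cone
$$C=\{v:\ 0\le\dot\theta/\dot\phi\le1\}.$$

### Previous results

Chen, Mohr, Zhang and Zhang [2] introduced these tables and conjectured that they are ergodic when the radii differ greatly. Bunimovich, Zhang and Zhang [1] proved that the Lyapunov exponents are nonzero when $\zeta<\pi/6$ and $R$ is large. Jin and Zhang [5] proved this for all $\zeta<\pi/2$ and
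$$\frac Rr>\max\Big\{\frac{14.6}{\min(\zeta,\frac\pi2-\zeta)},\ \frac{147}{\sin^2\zeta},\ 1773.7\Big\}.$$

Uniform hyperbolicity is the main theorem of Fan and Hasselblatt [4]. They prove statements (i) and (ii) below, for some $c>0$ and $\Lambda>1$, under two hypotheses:

- $\zeta<\arctan\frac13$ is *feasible*. This requires that $\pi/\zeta\notin\mathbb N$ and that a particular orbit of the limiting table $R=\infty$ accumulates enough expansion before it meets a corner.
- $R>R_{\rm HF}(r,\zeta)$, where $R_{\rm HF}\ge30000\,r/\sin^2\zeta$ is computed recursively along that orbit.

I know of no other proof of their theorem.

### What is new

**Theorem.** *Let $0<\zeta\le\frac13$ and $R\ge10r$. Put*
$$\varepsilon=\frac{r\sin\zeta}{6R},\qquad c=\frac\varepsilon2,\qquad\Lambda=\sqrt{1+2\varepsilon^2}.$$
*For every nonsingular $z\in\hat M$ and every nonzero $v\in C$:*

*(i) $D_z\hat F(v)$ lies in the interior of $C$;*

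*(ii) $\|D_z\hat F^n(v)\|>c\Lambda^n\|v\|$ for all $n\ge0$.*

Since $\arctan\frac13<\frac13$, this contains the main theorem of [4], with $R_{\rm HF}=10r$ and without the feasibility hypothesis.

The proof in [4] starts from the cone estimates of [5] and bounds the lengths of vectors case by case. In one case the lower bound for the growth during a return is only $0.05$. The possible loss is then recovered by shadowing orbits of the limiting table. We make two changes.

- We follow a quadratic form instead of a length. It grows by a definite factor at every return, so there is no loss to recover.
- We use coordinates on oriented lines. This gives one short exact formula for $D\hat F$, valid for any number of collisions with $\Gamma_R$. Cone invariance and uniformity both follow directly from it.

The quadratic-form method is due to Wojtkowski [7] (see also [6]), and coordinates on oriented lines are classical. The idea of using the extra collisions with $\Gamma_r$ that surround a nearly tangential visit to $\Gamma_R$ comes from [1, 5]. No result of [1], [4] or [5] is used below.

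From now on we rescale so that $r=1$, and we assume $\zeta\le\frac13$ and $R\ge10$. In particular $\varepsilon\le\frac1{180}$.

## 2. Reduction to one estimate

On the tangent plane at $(\phi,\theta)$ define
$$\xi=\dot\phi-\dot\theta,\qquad\eta=\dot\theta\sin\theta,\qquad Q=\xi\eta .$$
A nonzero vector lies in $C$ exactly when $Q\ge0$, and in the interior of $C$ exactly when $Q>0$. On $C$ we have $Q(v)\le\|v\|^2$.

In the coordinates $(\xi,\eta)$ the matrix of $D\hat F$ has determinant $1$. This is the standard invariance of the area form $\sin\theta\,d\phi\wedge d\theta$ [3, Chapter 2]. It is also checked directly in Section 3.

**Proposition.** *For every nonsingular $z\in\hat M$ there is a sign $\sigma=\pm1$ with the following property. If $v$ has $\xi,\eta\ge0$, then the coordinates $(\xi',\eta')$ of $D_z\hat F(v)$ satisfy*
$$\sigma\xi'\ge\varepsilon\|v\|,\qquad\sigma\eta'\ge\varepsilon\|v\|.$$

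**Proof of the Theorem, given the Proposition.** Let $0\ne v\in C$ and $v_n=D_z\hat F^n(v)$. The Proposition, applied to $v$ or $-v$, gives
$$Q(v_1)\ge\varepsilon^2\|v\|^2>0.$$
This proves (i).

The vectors with $(\xi,\eta)=(1,0)$ and $(\xi,\eta)=(0,1)$ have norm at least $1$. So all entries of the matrix $(a_{kl})$ of $\sigma D_z\hat F$ in these coordinates are at least $\varepsilon$. For $\xi\eta\ge0$ it follows that
$$\xi'\eta'=(a_{11}\xi+a_{12}\eta)(a_{21}\xi+a_{22}\eta)\ge(a_{11}a_{22}+a_{12}a_{21})\,\xi\eta=(1+2a_{12}a_{21})\,\xi\eta\ge\Lambda^2\xi\eta .$$
This holds at every point of the orbit. Hence for $n\ge1$,
$$\|v_n\|^2\ge Q(v_n)\ge\Lambda^{2(n-1)}Q(v_1)\ge\varepsilon^2\Lambda^{2(n-1)}\|v\|^2 .$$
Since $\Lambda<2$, this gives (ii) for $n\ge1$. For $n=0$, (ii) says that $c<1$. ∎

The rest of the paper proves the Proposition.

## 3. The derivative of the return map

### Oriented lines

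Consider a line through an interior point $q$ of the table, with direction $e=(\cos\psi,\sin\psi)$. Its angles $\theta,\alpha\in(0,\pi)$ with the small and the large circle are given by $\cos\theta=\det(q,e)$ and $R\cos\alpha=\det(q-(0,b),e)$. Therefore
$$\cos\theta+b\cos\psi=R\cos\alpha. \tag{1}$$

The line enters the small circle at $\phi=\psi-\theta$ and leaves it at $\phi=\psi+\theta$, modulo $2\pi$. Reflection at the exit point replaces $(\psi,\theta)$ by $(\psi+2\theta,\theta)$. The same statements hold for the large circle, with $\Phi,\alpha$ in place of $\phi,\theta$.

In the arclength coordinate $q\cdot e$ on the line, the two discs cut out the chords
$$[-\sin\theta,\ \sin\theta]\qquad\text{and}\qquad[\,b\sin\psi-R\sin\alpha,\ b\sin\psi+R\sin\alpha\,]. \tag{2}$$
The part of the line inside the table is the intersection of these chords.

### One return

Fix a nonsingular $z=(\phi,\theta_0)\in\hat M$. Its return involves three consecutive runs:

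- $N_0$ collisions with $\Gamma_r$ at angle $\theta_0$, one of which is $z$;
- $m\ge1$ collisions with $\Gamma_R$ at an angle $\alpha$;
- $N_1$ collisions with $\Gamma_r$ at an angle $\theta_1$, one of which is $\hat F(z)=(\phi',\theta_1)$.

These runs are finite. Indeed, each is part of an orbit of a circle rotation that visits the open unused arc of that circle, and rotations are recurrent.

Let $\ell_0$ be the line from the first run to the second, and $\ell_1$ the line from the second to the third. Let $\psi_0,\psi_1$ be their directions, and put
$$i=\min(N_0,2),\qquad j=\max(N_1-2,0).$$
The lines arriving at $z$ and at $\hat F(z)$ have directions $\phi-\theta_0$ and $\phi'-\theta_1$. Counting reflections gives, modulo $2\pi$,
$$\psi_0=(\phi-\theta_0)+2i\theta_0,\qquad\psi_1=\psi_0+2m\alpha,\qquad\phi'-\theta_1=\psi_1+2j\theta_1 .$$

The integers $i,m,j$ are constant near $z$. Write $s_k=\sin\theta_k$ and $h=R\sin\alpha$. Differentiate the last three equations, and equation (1) for $\ell_0$ and $\ell_1$, along a tangent vector $v$:
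$$\begin{gathered}
\dot\psi_0=\xi+2i\dot\theta_0,\qquad\dot\psi_1=\dot\psi_0+2m\dot\alpha,\qquad\xi'=\dot\psi_1+2j\dot\theta_1,\\
s_k\dot\theta_k+b\sin\psi_k\;\dot\psi_k=h\dot\alpha\qquad(k=0,1).
\end{gathered}\tag{3}$$
Here $s_0\dot\theta_0=\eta$ and $s_1\dot\theta_1=\eta'$. Thus each step of
$$(\xi,\eta)\mapsto(\dot\psi_0,\eta)\mapsto(\dot\psi_0,h\dot\alpha)\mapsto(\dot\psi_1,h\dot\alpha)\mapsto(\dot\psi_1,\eta')\mapsto(\xi',\eta')$$
is a shear. This confirms that the determinant is $1$.

Now let $v\ne0$ have $\xi,\eta\ge0$. Then $\dot\psi_0\ge\dot\phi+\dot\theta_0\ge\|v\|$. Scale $v$ so that $\dot\psi_0=1$. Then
$$\|v\|\le1,\qquad 0\le\dot\theta_0\le\frac1{2i}. \tag{4}$$
Put
$$x=-\frac{b\sin\psi_0}{h},\qquad y=\frac{b\sin\psi_1}{h},\qquad t=-\dot\alpha,\qquad g=-\dot\psi_1 .$$
Equations (3) become
$$\boxed{\ t=x-\frac{s_0}{h}\,\dot\theta_0,\qquad g=2mt-1,\qquad\eta'=h\,(gy-t),\qquad\xi'=-g+2j\,\frac h{s_1}\,(gy-t).\ } \tag{5}$$

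We shall show that $\xi',\eta'\ge\varepsilon$ if $m\ge2$, and that $\xi',\eta'\le-\varepsilon$ if $m=1$. Since $\|v\|\le1$, this proves the Proposition.

The mirror symmetry $(\phi,\theta)\mapsto(2\pi-\phi,\pi-\theta)$ commutes with $\hat F$. It changes $(\xi,\eta)$ to $(-\xi,-\eta)$ and $\alpha$ to $\pi-\alpha$. So we may assume that $\alpha\le\pi/2$.

## 4. Geometric bounds

**Lemma.**

*(a) $x>|1-s_0/h|$ and $y>|1-s_1/h|$. In particular $x,y>0$, $\ s_0/h<1+x$ and $h/s_1>1/(1+y)$.*

*(b) $mh\ge\frac12\sin\zeta$.*

*(c) If $m=1$, then $1.8\le x+y\le2-1.8/R$. If $m\ge2$, then $x,y\ge0.9$.*

*(d) If $\alpha<\frac13$, then $j\ge2$. If $m\ge2$, then $i=2$ and $j\ge5$.*

**Proof.** (a) The flight along $\ell_0$ starts on the small circle and ends on the large one, and it avoids the corners. So in (2) each endpoint of the large circle's chord strictly precedes the corresponding endpoint of the small circle's chord:
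$$-hx-h<-s_0,\qquad-hx+h<s_0 .$$
On $\ell_1$ the order is reversed, so $hy-h>-s_1$ and $hy+h>s_1$. These four inequalities give (a).

(b) The collision points $\Phi_1,\dots,\Phi_m\in(-\omega,\omega)$ on $\Gamma_R$ advance in steps of $2\alpha\le\pi$. One more step in either direction leaves $\Gamma_R$. Thus
$$\Phi_1-2\alpha<-\omega<\Phi_1\le\Phi_m<\omega<\Phi_m+2\alpha,\qquad\Phi_m-\Phi_1=2(m-1)\alpha .$$
We may take $\psi_0=\Phi_1-\alpha$ and $\psi_1=\Phi_m+\alpha$. Then $\psi_1-\psi_0=2m\alpha$ and $|\psi_0+\psi_1|=|\Phi_1+\Phi_m|<2\alpha$. Consequently
$$(m-1)\alpha<\omega<(m+1)\alpha,\qquad -\psi_0,\ \psi_1\in\big((m-1)\alpha,\ \omega+\alpha\big). \tag{6}$$
In particular $\alpha>\omega/(2m)$. Concavity of the sine now gives
$$mh\ge mR\sin\frac{\omega}{2m}\ge\tfrac12R\sin\omega=\tfrac12\sin\zeta .$$

(c) Concavity also gives $\sin\omega=(\sin\zeta)/R\le\sin(\zeta/R)$, so $\omega\le\frac1{30}$.

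For $|\Phi|\le\omega$, the point of $\Gamma_R$ with parameter $\Phi$ lies in the unit disc. Its scalar product with $(\sin\Phi,-\cos\Phi)$ is $R-b\cos\Phi$, which is therefore at most $1$. Also $b\le R-\cos\zeta\le R-0.9$. Hence
$$0.9\le1-\frac1R\le\frac bR\cos\Phi\le\frac bR\le1-\frac{0.9}R. \tag{7}$$

If $m=1$, then
$$x+y=\frac{b\,[\sin(\Phi_1+\alpha)-\sin(\Phi_1-\alpha)]}{R\sin\alpha}=\frac{2b}R\cos\Phi_1,$$
and (7) gives the claim.

If $m\ge2$, then (6) gives $\alpha<\omega$, and both $-\psi_0$ and $\psi_1$ lie in $(\alpha,2\omega)\subset(\alpha,\pi/2)$. So $x,y\ge b/R\ge0.9$.

(d) The line $\ell_0$ leaves the small circle in the gap, at the angle $\psi_0+\theta_0$. The line $\ell_1$ enters it in the gap, at the angle $\psi_1-\theta_1$. By (6) both angles lie in $(-\pi,\pi)$, so both lie in $(-\zeta,\zeta)$. Therefore
$$\theta_k<\zeta+|\psi_k|<\zeta+\omega+\alpha\le\tfrac{11}{30}+\alpha\qquad(k=0,1).$$

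Extend the flights that enter and leave a run on $\Gamma_r$ to full chords of the small circle. A run of length $N_k$ then becomes $N_k+1$ rotations by $2\theta_k$ that start in the gap, land on $\Gamma_r$, and end in the gap. Together they sweep over all of $\Gamma_r$, so $2(N_k+1)\theta_k>2\pi-2\zeta$. Since $\pi-\zeta>2.8$,
$$N_k+1>\frac{2.8}{\frac{11}{30}+\alpha}\qquad(k=0,1).$$
If $\alpha<\frac13$, this gives $N_1\ge4$, so $j\ge2$. If $m\ge2$, then $\alpha<\omega\le\frac1{30}$. This gives $N_0,N_1\ge7$, so $i=2$ and $j\ge5$. ∎

## 5. Proof of the Proposition

We insert the bounds (a)–(d) into (5).

### Several collisions with $\Gamma_R$ ($m\ge2$)

Here $i=2$, $j\ge5$ and $x,y\ge0.9$. By (4) and (a),
$$t\ge x-\frac{1+x}4>\frac25 .$$
Since $m\ge2$, the number $g=2mt-1$ satisfies
$$g\ge4t-1\ge\tfrac32\,t\qquad\text{and}\qquad g\ge0.8m-1\ge0.3m .$$
Hence $gy-t\ge g\,(y-\frac23)\ge g/5$. By (b),
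$$\eta'\ge0.06\,mh\ge0.03\sin\zeta\ge\varepsilon .$$
By (a), and because $(y-\frac23)/(1+y)$ increases with $y$,
$$\xi'\ge g\left(\frac{10\,(y-\frac23)}{1+y}-1\right)\ge0.6\left(\frac{70}{57}-1\right)>\varepsilon .$$

### One collision with $\Gamma_R$ ($m=1$)

By (4), $g=2t-1\ge2x-1-s_0/h$. Using $x>1-s_0/h$ and $s_0\le1$, we get
$$g>1-\frac3h. \tag{8}$$
Using instead $s_0/h<1+x$, and then (c), we get
$$g>x-2\ge-(y+0.2). \tag{9}$$

*The bound on $\eta'$.* Put $u=t+y$. By (9), $u=\frac{g+1}2+y>0.4$. By (4) and (c), $u\le x+y\le2-1.8/R$. Since $2ty\le u^2/2$,
$$t-gy=u-2ty\ge u\Big(1-\frac u2\Big)\ge\frac{0.36}R>0. \tag{10}$$
With (b), this gives
$$-\eta'\ge\frac{0.18\sin\zeta}{R}>\varepsilon .$$

*The bound on $\xi'$.* By (5) and (10), $-\xi'\ge g$. So we are done if $g\ge\frac1{16}$.

Suppose that $g<\frac1{16}$. Then (8) gives $h<3.2$, so $\sin\alpha<0.32<\sin\frac13$. Thus $\alpha<\frac13$, and $j\ge2$ by (d). Using (a), (10) and $2t=g+1$,
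$$-\xi'\ge g+\frac{4(t-gy)}{1+y}=\frac{2+3g(1-y)}{1+y}.$$
We have $0<y<2$ by (a) and (c). If $y\ge1$, then $g(1-y)\ge-\frac1{16}$. If $y<1$, then (9) gives $g(1-y)\ge-(y+0.2)(1-y)\ge-0.36$. In both cases
$$-\xi'\ge\frac{2-1.08}{3}>\varepsilon .$$

This proves the Proposition, and with it the Theorem. ∎

**Remark.** Fan and Hasselblatt also state the expansion in the p-metric $\|v\|_{\rm p}=|\dot\phi|\sin\theta$. That version follows as well. On $C$ we have $|\eta|\le\|v\|_{\rm p}\le\|v\|$, so the Proposition and (ii) give, for $n\ge1$,
$$\|v_n\|_{\rm p}\ge\varepsilon\|v_{n-1}\|>\varepsilon c\,\Lambda^{n-1}\|v\|_{\rm p}.$$
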